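\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times,amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Positivity preservation on all domains forces a higher order elliptic operator to factorise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A product of second order elliptic operators, supplied with Navier boundary conditions, is positivity preserving in every smooth domain. We ask whether other operators of order $2m\ge4$ with constant coefficients can be given boundary conditions with this property. We work in dimensions $n>2m$ and admit all normal systems of boundary conditions which are local, scale invariant and well posed. They need not be self-adjoint, and they may depend on the curvatures of the boundary. We prove that positivity on all domains forces the symbol to be reducible, and to have a repeated factor if the problem is self-adjoint. Hence a fourth order operator admits such boundary conditions if and only if it is a product of two second order operators, and self-adjoint ones if and only if it is a square. For a generic operator of any order $2m\ge4$ there are none, even when its fundamental solution is positive. Among self-adjoint fourth order problems which prescribe $u=0$, only the Navier problem is positive on all domains. The proof shows that every hole must have zero capacity, and that for two distant holes this becomes a divisibility relation for the symbol.
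\end{abstract}

\section{Introduction and main results}

\paragraph{Operators with constant coefficients.}
Throughout the paper
\begin{equation}\label{eq:L}
L=(-1)^mQ(\partial),\qquad m\ge2,\qquad n>2m,
\end{equation}
where the symbol $Q$ is a real homogeneous polynomial of degree $2m$ which is positive on $\R^n\setminus\{0\}$. A real factor of $Q$ is homogeneous and has no zeros outside the origin, so up to sign it is again an elliptic symbol. Factorising $Q$ in $\R[\xi]$ therefore means writing $L$ as a composition of elliptic operators.

By a \emph{domain} we mean a connected open set with nonempty compact $C^\infty$ boundary. It is either bounded or exterior. The complement of an exterior domain is called a \emph{hole}. Holes are compact and need not be connected.

\paragraph{Positivity questions.}
Given boundary operators $B=(B_1,\dots,B_m)$ on a bounded domain $\Omega$, the problem
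\begin{equation}\label{eq:bvp}
Lu=f\quad\text{in }\Omega,\qquad Bu=0\quad\text{on }\partial\Omega
\end{equation}
is \emph{positivity preserving} if $f\ge0$ implies $u\ge0$ for all $u\in C^\infty(\overline\Omega)$ solving it. There is one classical way to obtain this property in every domain. If $L=A_m\cdots A_1$ with second order elliptic operators $A_j$, the Navier conditions
\begin{equation}\label{eq:navier}
u=A_1u=A_2A_1u=\dots=A_{m-1}\cdots A_1u=0
\end{equation}
turn \eqref{eq:bvp} into a chain of second order Dirichlet problems, and the maximum principle applies to each of them. Most operators in dimension $n\ge3$ are not products, as Grunau, Romani and Sweers stress in \cite{GRS}. This raises the following question.
\begin{quote}
\emph{Can an operator which does not factorise be given boundary conditions that preserve positivity in every domain?}
\end{quote}

\paragraph{Boundary laws.}
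To make the question precise we need a rule which prescribes boundary conditions on all domains at once. A \emph{boundary law} for $L$ assigns to each domain $\Omega$ operators
\[
B_ju=\sum_{|\alpha|\le m_j}b_{j,\alpha}\,\partial^\alpha u\big|_{\partial\Omega},\qquad j=1,\dots,m,
\]
with real coefficients $b_{j,\alpha}\in C^\infty(\partial\Omega)$ and with the following properties.
\begin{enumerate}[(B1)]
\item \emph{Normality.} The orders satisfy $0\le m_1<\dots<m_m<2m$, and the coefficient of $\partial_\nu^{m_j}$ in $B_j$ vanishes nowhere.
\item \emph{Locality.} If two domains coincide in an open set, so do their boundary operators.
\item \emph{Invariance.} For $z\in\R^n$ and $\lambda>0$, the map $x\mapsto z+\lambda x$ carries the operator $B_j$ of $\Omega$ into $\lambda^{m_j}$ times the operator $B_j$ of $z+\lambda\Omega$.
\item \emph{Well-posedness.} If $\Omega$ is bounded, \eqref{eq:bvp} has exactly one solution in $C^\infty(\overline\Omega)$ for each $f\in C^\infty(\overline\Omega)$. If $\Omega$ is exterior, then for each $g\in C^\infty(\partial\Omega)^m$ there is exactly one $s\in C^\infty(\overline\Omega)$ with $Ls=0$, $Bs=g$ and $s(x)\to0$ as $|x|\to\infty$.
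\end{enumerate}
The coefficients may depend nonlinearly on the normal, on the curvatures and on their derivatives. Dirichlet conditions, Navier conditions and the conditions for a hinged plate with coercive energy are examples.

A law is \emph{self-adjoint} if $\int_\Omega(vLu-uLv)=0$ for every domain $\Omega$ and all compactly supported $u,v\in C^\infty(\overline\Omega)$ with $Bu=Bv=0$. It is \emph{positive} if \eqref{eq:bvp} is positivity preserving in every bounded domain.

\paragraph{Previous results.}
The literature mostly fixes the boundary conditions and asks for which domains positivity holds; see \cite{GGS}. For polyharmonic Dirichlet problems it holds in balls \cite{Boggio}. For the clamped plate it fails in a strip and in eccentric ellipses \cite{Duffin,Garabedian}, although the negative part of the Green function is small in smooth domains \cite{GRoS}. Steklov conditions and hinged plates are studied in \cite{GS,PS,NSS}. Positivity can also be restored by lower order terms which are adapted to the domain \cite{SS}, or to the domain and the load \cite{ES}. The general problem of classifying positivity preserving operators is put forward in \cite{Sweers}. For second order systems with Dirichlet data, Kresin and Maz'ya \cite{KM} describe the operators which obey the maximum modulus principle.

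We know of only one earlier obstruction which applies to all boundary conditions. Every Green function has the singularity of the fundamental solution $K$, so positivity is impossible if $K$ changes sign. Examples of this are due to Maz'ya and Nazarov \cite{MN} and to Davies \cite{Davies}. It is proved in \cite{GRS} that they exist for all $n\ge2m+2$, while $K>0$ if $n=2m+1$. This obstruction says nothing in dimension $2m+1$, nor about operators close to $(-\Delta)^m$.

\paragraph{Aim and results.}
We show that the answer to the question above is negative, whatever the sign of $K$.

\begin{thm}\label{thm:main}
Let $L$ be as in \eqref{eq:L} and let $B$ be a boundary law for $L$. Assume that
\begin{enumerate}[i)]
\item $Q$ is irreducible in $\R[\xi]$, or
\item $B$ is self-adjoint and $Q$ has no repeated factor.
\end{enumerate}
Then $B$ is not positive. More precisely, from any bounded domain $\Omega_0$ one can remove finitely many holes (possibly none), of arbitrarily small total volume, so that \eqref{eq:bvp} is not positivity preserving in the remaining domain.
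\end{thm}

For fourth order operators, and for self-adjoint problems of order six, this is a complete characterisation. The letters $A,A_1,A_2$ denote second order elliptic operators with constant coefficients and positive symbol.

\begin{cor}\label{cor:class}\hfill
\begin{enumerate}[i)]
\item Let $m=2$ and $n\ge5$. Then $L$ has a positive boundary law if and only if $L=A_2A_1$. It has a positive self-adjoint law if and only if $L=A^2$.
\item Let $m=3$ and $n\ge7$. Then $L$ has a positive self-adjoint law if and only if $L=A_1A_2A_1$.
\end{enumerate}
\end{cor}

In every order, operators with a positive law are exceptional.

\begin{cor}\label{cor:generic}
The symbols which admit a positive boundary law lie in a proper algebraic subset of the space of homogeneous polynomials of degree $2m$. There is no positive law for $\sum_i\xi_i^{2m}$, nor for $|\xi|^{2m}+t\sum_i\xi_i^{2m}$ when $t>0$ is small.
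\end{cor}

So a maximum principle valid on all domains does not survive small perturbations of the polyharmonic operator, however the boundary conditions are readjusted. The positivity of the fundamental solution does survive them.

In the self-adjoint fourth order case we can also identify the boundary conditions.

\begin{thm}\label{thm:navier}
Let $m=2$, $n\ge5$, and let $B$ be a self-adjoint law with $m_1=0$. Then $B$ is positive if and only if $L=A^2$ and the conditions $Bu=0$ are equivalent to $u=Au=0$.
\end{thm}

The assumption $m_1=0$ means that $u=0$ is one of the conditions. It holds automatically if each $B_j$ is homogeneous in $\partial$, since otherwise constants would violate (B4).

The proofs rest on a real number $c(T)$, the capacity of a hole $T$ under the given law, which is introduced in Section~\ref{sec:basic}. It can have either sign. In Section~\ref{sec:perf} we show that many small copies of $T$ act like a potential $c(T)V$ with $V\ge0$, and that for $m\ge2$ this destroys positivity unless $c(T)=0$. That small holes produce a potential is a classical effect for second order Dirichlet problems \cite{MK,CM}. Here no energy is available, and we construct supersolutions directly. In Section~\ref{sec:two} we expand the capacity of two distant holes by multiple scattering, a technique going back to \cite{Foldy}. The leading term vanishes only if $Q$ divides a product $ab$ of two polynomials, neither of which is divisible by $Q$. This gives Theorem~\ref{thm:main}. Theorem~\ref{thm:navier} is proved in Section~\ref{sec:fourth}.

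Some cases are not settled here. For $m\ge3$ we do not prove in general that \emph{all} irreducible factors of $Q$ are quadratic; see Remark~\ref{rem:limit}. We also do not treat the dimensions $3\le n\le2m$, or boundary conditions which involve a fixed length.

\paragraph{Notation.}
We write $D_r(z)$ for the open ball of radius $r$ about $z$, and $D_r=D_r(0)$. The exterior unit normal is $\nu$. A function $h$ is called $L$-harmonic if $Lh=0$, and $\|h\|_U=\sup_U|h|$.

\section{Basic observations}\label{sec:basic}

\subsection{Multipole expansions}

Let $K$ be the fundamental solution of $L$ with Fourier transform $1/Q$. It is even, homogeneous of degree $2m-n$, and real analytic outside the origin \cite{John}. For a compactly supported distribution $\sigma$ define the homogeneous polynomials
\[
\sigma^{(d)}(\xi)=\frac1{d!}\big\langle\sigma,(-y\cdot\xi)^d\big\rangle_y,\qquad d=0,1,2,\dots
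\]
Taylor expansion of $K(x-y)$ in $y$ gives, for large $|x|$, the convergent series
\begin{equation}\label{eq:multipole}
K*\sigma=\sum_{d\ge0}\sigma^{(d)}(\partial)K .
\end{equation}
The $d$-th term is homogeneous of degree $2m-n-d$. The series is also an asymptotic expansion at infinity, and it may be differentiated termwise.

For a polynomial $a$, the distribution $a(\partial)K$ is supported at the origin exactly when its Fourier transform is a polynomial. Hence, for homogeneous $a$,
\begin{equation}\label{eq:divides}
a(\partial)K=0\ \text{ in }\R^n\setminus\{0\}\quad\Longleftrightarrow\quad Q\mid a .
\end{equation}
If $K*\sigma$ does not vanish identically near infinity, there is therefore a smallest $p$ with $Q\nmid\sigma^{(p)}$. We call $\sigma^{(p)}$ the \emph{leading multipole} of $K*\sigma$. It is determined modulo $Q$ by the values of $K*\sigma$ near infinity.

\begin{lem}\label{lem:pairing}
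Let $K*\sigma$ and $K*\tau$ have leading multipoles $a$ and $b$, of degrees $p$ and $q$. Then, as $|z|\to\infty$,
\[
\big\langle\tau(\cdot-z),K*\sigma\big\rangle=(-1)^q(ab)(\partial)K(z)+O(|z|^{2m-n-p-q-1}).
\]
\end{lem}

\begin{proof}
The left side equals $(K*\sigma*\check\tau)(z)$, where $\check\tau=\tau(-\,\cdot)$. We have
\[
(\sigma*\check\tau)^{(d)}=\sum_{i+j=d}(-1)^j\sigma^{(i)}\tau^{(j)}.
\]
The terms with $i<p$ or $j<q$ are divisible by $Q$. Now use \eqref{eq:multipole} and \eqref{eq:divides}.
\end{proof}

\subsection{Scattering by a hole}

From now on a boundary law $B$ is fixed. Let $s$ be $L$-harmonic near infinity and tend to zero there. If $\eta$ is a cutoff which equals $1$ near infinity and is supported where $s$ is smooth, then $L(\eta s)$ has compact support. Liouville's theorem gives $\eta s=K*L(\eta s)$. We call
\[
\mu(s)=\int L(\eta s)
\]
the \emph{charge} of $s$. It is the coefficient of $K$ in the expansion of $s$, and so does not depend on $\eta$.

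Let $T$ be a hole. For $h$ smooth near $\partial T$, let $S_Th$ be the decaying $L$-harmonic function outside $T$ with
\[
B(h+S_Th)=0\quad\text{on }\partial T.
\]
It exists and is unique by (B4). The decaying $L$-harmonic functions which are smooth up to $\partial T$ form a Fr\'echet space, with the supremum norm and the $C^k$ norms on bounded sets. The operator $B$ maps this space continuously and bijectively onto $C^\infty(\partial T)^m$. By the open mapping theorem, $S_T$ is continuous. If $h$ is $L$-harmonic in a neighbourhood $W$ of $\partial T$, interior estimates therefore bound each of these seminorms of $S_Th$ by a multiple of $\|h\|_W$.

Suppose that $T\subset\overline{D_1}$. Fix $\eta\in C^\infty(\R^n)$ with $\eta=0$ near $\overline{D_1}$ and $\eta=1$ outside $D_2$. We call $L(\eta S_Th)$ the \emph{source} of $S_Th$, and we put
\[
\beta_T(h,k)=\int k\,L(\eta S_Th).
\]
This is a continuous bilinear form on $C^\infty(\overline{D_2})$, and
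\begin{equation}\label{eq:repr}
S_Th(x)=\beta_T\big(h,K(x-\cdot)\big)\qquad\text{for }|x|>2.
\end{equation}
For $z+\lambda T$ we use the translated and dilated cutoff. This covers all holes, and (B3) gives
\begin{equation}\label{eq:scaling}
\beta_{z+\lambda T}(h,k)=\lambda^{n-2m}\beta_T\big(h(z+\lambda\,\cdot),k(z+\lambda\,\cdot)\big).
\end{equation}
We define two distributions, two functions and a number by
\begin{gather*}
\sigma_T=\beta_T(1,\cdot),\qquad \tau_T=\beta_T(\cdot,1),\\
\phi_T=1+S_T1,\qquad\psi_T=K*\tau_T,\qquad c(T)=-\beta_T(1,1).
\end{gather*}
Thus $\phi_T$ solves the homogeneous problem outside $T$, and near infinity
\begin{equation}\label{eq:cap}
\phi_T=1+K*\sigma_T=1-c(T)K+O(|x|^{2m-n-1}).
\end{equation}
We call $c(T)$ the \emph{capacity} of $T$. By \eqref{eq:scaling}, $c(z+\lambda T)=\lambda^{n-2m}c(T)$. Since $\langle\tau_T,h\rangle=\mu(S_Th)$, the distribution $\tau_T$ is supported on $\partial T$ and vanishes on all $h$ with $Bh=0$. The function $1+\psi_T$ plays the role of $\phi_T$ for the adjoint problem.

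\begin{lem}\label{lem:sa}
If $B$ is self-adjoint, then $1+\psi_T=\phi_T$ outside $T$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(\R^n\setminus T)$ and $u=K*f+S_T(K*f)$. Then $Lu=f$ outside $T$, $Bu=0$, and
\[
\mu(u)=\int f+\langle\tau_T,K*f\rangle=\int(1+\psi_T)f .
\]
Write $u=u_1+u_2$ with $u_2=\eta u$. We apply self-adjointness to $u_1$ and to $\phi_T$, cut off outside a large ball. This gives $\int\phi_TLu_1=0$. Integration by parts gives $\int(\phi_T-1)Lu_2=0$, because $u_2$ vanishes near $T$ and the boundary terms on $|x|=R$ are $O(R^{2m-n})$. Hence $\int\phi_Tf=\int Lu_2=\mu(u)$ for every such $f$.
\end{proof}

\subsection{A hole with nontrivial scattering}

The next lemma is the step at which locality excludes transparent boundary conditions.

\begin{lem}\label{lem:visible}
There is a hole $T$ such that neither $\phi_T-1$ nor $\psi_T$ vanishes identically near infinity.
\end{lem}

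\begin{proof}
Both functions are real analytic in the connected set $\R^n\setminus T$, so it suffices to show that they do not vanish identically there. Fix a bounded domain $\Omega_0$. Every point of $\partial\Omega_0$ has a neighbourhood $U$ such that $U\cap\Omega_0=U\setminus T$ for some hole $T$. To see this, cap off a small piece of $\R^n\setminus\Omega_0$.

\textbf{Step 1.} By uniqueness in $\Omega_0$, the function $B1$ is nonzero somewhere on $\partial\Omega_0$. By (B2) there is a hole $T_1$ with $B1\not\equiv0$ on $\partial T_1$.

\textbf{Step 2.} We find a hole $T_2$ and a function $u\in C_c^\infty(\R^n)$ with
\begin{equation}\label{eq:flux}
Bu=0\ \text{ on }\partial T_2,\qquad\int_{\R^n\setminus T_2}Lu\ne0 .
\end{equation}
Let $w$ solve $Lw=1$ in $\Omega_0$ with $Bw=0$. Put $J=\{0,\dots,2m-1\}\setminus\{m_1,\dots,m_m\}$. By (B1), the data $\big(Bu,(\partial_\nu^ju)_{j\in J}\big)$ are obtained from the Cauchy data $(\partial_\nu^ju)_{j<2m}$ by a triangular matrix of tangential differential operators, whose diagonal entries are nowhere vanishing functions. The inverse matrix has the same form.

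Let $(\zeta_i)$ be a finite partition of unity on $\partial\Omega_0$, subordinate to neighbourhoods $U_i$ as above. We can then choose $u_i\in C_c^\infty(U_i)$ with
\[
Bu_i=0,\qquad \partial_\nu^ju_i=\zeta_i\,\partial_\nu^jw\quad(j\in J).
\]
The Cauchy data of $w-\sum_iu_i$ vanish. Hence $\sum_i\int_{\Omega_0}Lu_i=\int_{\Omega_0}Lw>0$. One of the $u_i$, together with the hole belonging to $U_i$, satisfies \eqref{eq:flux}.

\textbf{Step 3.} Let $T$ be the union of $T_2$ and a distant translate of $T_1$. Then $B1\not\equiv0$ on $\partial T$, so $\phi_T\not\equiv1$. Moreover \eqref{eq:flux} holds with $T$ in place of $T_2$.

Suppose that $\psi_T=0$ outside $T$. For $y$ in the interior of $T$ we have $S_TK(\cdot-y)=-K(\cdot-y)$, and so $\psi_T(y)=-1$. Thus the distribution $\omega=\psi_T+\mathbf 1_T$ is supported on $\partial T$. Since $L\psi_T=\tau_T$,
\begin{equation}\label{eq:omega}
\langle\omega,L\varphi\rangle=\langle\tau_T,\varphi\rangle+\int_TL\varphi\qquad\text{for }\varphi\in C_c^\infty(\R^n).
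\end{equation}
The right side is zero if the derivatives of $\varphi$ of order less than $2m$ vanish on $\partial T$. The boundary is noncharacteristic. So, for any smooth $f$, Borel's lemma provides such a $\varphi$ for which $L\varphi-f$ vanishes to infinite order on $\partial T$. It follows that $\langle\omega,f\rangle=0$, that is, $\omega=0$.

Now take $\varphi=u$ in \eqref{eq:omega}. Since $\langle\tau_T,u\rangle=0$, we get $\int_TLu=0$. As $\int_{\R^n}Lu=0$, this contradicts \eqref{eq:flux}.
\end{proof}

\section{Perforated domains: nonzero capacity destroys positivity}\label{sec:perf}

\subsection{Small holes act as a potential}

\begin{lem}\label{lem:perf}
Let $T\subset\overline{D_1}$ be a hole with capacity $c$, and let $\Omega_0$ be a bounded domain. Let $u_0\in C^\infty(\overline{\Omega_0})$ satisfy $Bu_0=0$, and let $0\le V\in C_c^\infty(\Omega_0)$. For small $\eps>0$ there are domains $\Omega_\eps\subset\Omega_0$ and functions $u_\eps\in C^\infty(\overline{\Omega_\eps})$ with the following properties.
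\begin{enumerate}[i)]
\item $\Omega_\eps$ arises by removing finitely many translated and dilated copies of $T$, whose total volume tends to zero with $\eps$.
\item $Bu_\eps=0$ on $\partial\Omega_\eps$.
\item At distance greater than $\eps$ from $\supp V$, nothing is removed and $u_\eps=u_0$.
\item $Lu_\eps=Lu_0+cVu_0+o(1)$ uniformly in $\Omega_\eps$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: the holes.} For $k\in\mathbb Z^n$ put $x_k=\eps k$. Whenever $V(x_k)>0$, remove
\[
T_k=x_k+r_kT,\qquad r_k^{\,n-2m}=\eps^nV(x_k).
\]
Then $r_k\le C\eps^{n/(n-2m)}=o(\eps)$, and there are $O(\eps^{-n})$ holes. This gives i).

\textbf{Step 2: a smooth corrector.} Choose $\chi\in C_c^\infty(D_{1/2})$ with $\chi=1$ on $D_{1/4}$. Then $L(\chi K)=\delta_0-g$, where $g$ is smooth, is supported in $D_{1/2}\setminus D_{1/4}$, and has integral $1$. Let $g_\#=\sum_kg(\cdot-k)$. Since $1-g_\#$ has mean zero, there is a smooth periodic function $Z$ with $LZ=1-g_\#$. Put
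\[
v(x)=u_0(x)+\eps^{2m}c\,V(x)u_0(x)Z(x/\eps).
\]
Then
\begin{equation}\label{eq:Lv}
Lv=Lu_0+cVu_0\big(1-g_\#(x/\eps)\big)+O(\eps).
\end{equation}
Moreover $v=u_0+O(\eps^{2m})$ and $|\partial^\alpha v|\le C_\alpha\eps^{-|\alpha|}$. Since $r_k=o(\eps)$, it follows that
\begin{equation}\label{eq:vk}
v(x_k+r_k\,\cdot)-u_0(x_k)\to0\quad\text{in }C^\infty(\overline{D_2}),\text{ uniformly in }k.
\end{equation}

\textbf{Step 3: the boundary conditions.} Put $\chi_k=\chi((\cdot-x_k)/\eps)$ and
\[
u_\eps=v+\sum_k\chi_k\,S_{T_k}v ,
\]
where the sum runs over the holes. The $\chi_k$ have disjoint supports, and $\chi_k=1$ near $T_k$. By (B2) and the definition of $S_{T_k}$, properties ii) and iii) hold.

\textbf{Step 4: the equation.} The function $L(\chi_kS_{T_k}v)$ is supported in the shell $\eps/4\le|x-x_k|\le\eps/2$. On this shell $|x-x_k|/r_k\to\infty$. By (B3), \eqref{eq:repr}, \eqref{eq:cap} and \eqref{eq:vk}, we have there
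\[
S_{T_k}v=-c\,u_0(x_k)\,r_k^{\,n-2m}K(\cdot-x_k)+e_k,
\]
where, uniformly in $k$,
\[
|\partial^\alpha e_k|\le o(1)\,r_k^{\,n-2m}\eps^{2m-n-|\alpha|}=o(\eps^{2m-|\alpha|}).
\]
Hence $L(\chi_ke_k)=o(1)$. On the shell we also have $L\big(\chi_kK(\cdot-x_k)\big)=-\eps^{-n}g((\cdot-x_k)/\eps)$. Therefore
\[
L(\chi_kS_{T_k}v)=c\,V(x_k)u_0(x_k)\,g\big((\cdot-x_k)/\eps\big)+o(1).
\]
The sum over $k$ equals $cVu_0\,g_\#(x/\eps)+o(1)$. Adding \eqref{eq:Lv} gives iv).
\end{proof}

\subsection{Construction of supersolutions with a negative value}

\begin{prop}\label{prop:zero}
Suppose that some hole has nonzero capacity. Then the conclusion of Theorem~\ref{thm:main} holds. In particular, if $B$ is positive, then $c(T)=0$ for every hole $T$.
\end{prop}

\begin{proof}
After scaling, the hole lies in $\overline{D_1}$. Let $c\ne0$ be its capacity. We may assume that \eqref{eq:bvp} is positivity preserving in $\Omega_0$, since otherwise nothing needs to be removed. Let $G$ be the solution operator in $\Omega_0$ and put $w=G1\ge0$.

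It suffices to find $u_0\in C^\infty(\overline{\Omega_0})$ with $Bu_0=0$ such that
\begin{equation}\label{eq:goal}
\begin{gathered}
F=\{x\in\overline{\Omega_0}:Lu_0(x)\le0\}\ \text{ is contained in }\ \Omega_0\cap\{c\,u_0>0\},\\
u_0(x_0)<0\ \text{ for some }x_0\in\Omega_0\setminus F.
\end{gathered}
\end{equation}
Indeed, $F$ is compact. Choose $V\ge0$ smooth, with compact support in $\Omega_0\cap\{cu_0>0\}\setminus\{x_0\}$, and so large on $F$ that $Lu_0+cVu_0>0$ on $\overline{\Omega_0}$. For small $\eps$, Lemma~\ref{lem:perf} then gives $Lu_\eps>0$, $Bu_\eps=0$ and $u_\eps(x_0)<0$.

\textbf{Step 1: the case $c>0$.} Since $w\not\equiv0$, we have $w>0$ on some ball $\overline{D_{2\rho}(x_0)}\subset\Omega_0$. For small $\delta>0$ put
\[
P(x)=|x-x_0|^2-\tfrac14\rho^2+(-1)^m\delta\,\big((x-x_0)\cdot e_1\big)^{2m}.
\]
Because $m\ge2$, the operator $L$ annihilates quadratic polynomials. Hence $LP=\delta\,(2m)!\,Q(e_1)>0$. Also $P(x_0)<0$, and $P>0$ on the shell $\rho\le|x-x_0|\le2\rho$.

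Take $\zeta\in C_c^\infty(D_{2\rho}(x_0))$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_\rho(x_0)$. Put $u_0=\zeta P+(1-\zeta)w$. Then $Lu_0>0$ off the shell and $u_0>0$ on it, so \eqref{eq:goal} holds.

\textbf{Step 2: the case $c<0$.} Let $0\le f\in C_c^\infty(\Omega_0)$ with $f\not\equiv0$. We claim that $Gf>0$ in $\Omega_0$.

For fixed $x\in\Omega_0$, the functional $\varphi\mapsto G\varphi(x)$ on $C_c^\infty(\Omega_0)$ is positive, so it is a measure $\gamma_x$. Since $GL\varphi=\varphi$, we have $L\gamma_x=\delta_x$. Thus $\gamma_x$ is the sum of $K(\cdot-x)$ and a real analytic function in $\Omega_0$. In particular $\gamma_x$ is analytic in the connected set $\Omega_0\setminus\{x\}$ and is unbounded. It cannot vanish on an open set, and the claim follows.

Put $u_0=\delta w-Gf$, with $\delta>0$ so small that $u_0<0$ on $\supp f$. Then $Lu_0=\delta-f$, and so $F\subset\supp f$. The open set $\Omega_0\cap\{u_0<0\}$ strictly contains the compact set $\supp f$. This provides $x_0$, and \eqref{eq:goal} holds.
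\end{proof}

Step 1 is the only point in the proof of Theorem~\ref{thm:main} where $m\ge2$ is used. For $m=1$ positive capacities are, of course, compatible with the maximum principle.

\section{Two distant holes and the proof of Theorem~\ref{thm:main}}\label{sec:two}

\subsection{Adding a hole}

\begin{lem}\label{lem:add}
Let $T$ be a hole, and let $T'=z+\lambda T_0$ with a hole $T_0\subset\overline{D_1}$. Let $U$ be an open ball with $\overline{D_{2\lambda}(z)}\subset U$ and $\overline U\cap T=\emptyset$. Suppose that $S_TS_{T'}$ has norm at most $1/2$ on the space of bounded $L$-harmonic functions in $U$. Let $h$ be the solution of
\[
h=\phi_T+S_TS_{T'}h
\]
in this space. Then
\begin{equation}\label{eq:add}
c(T\cup T')=c(T)-\beta_{T'}(h,1+\psi_T).
\end{equation}
\end{lem}

\begin{proof}
Put $s'=S_{T'}h$. The function $\phi_T+S_Ts'+s'$ is $L$-harmonic outside $T\cup T'$ and tends to $1$. It satisfies the boundary conditions on $\partial T$ by the definition of $S_T$. Near $T'$ it equals $h+S_{T'}h$, so it satisfies them on $\partial T'$ as well. By (B2) and uniqueness it is $\phi_{T\cup T'}$.

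Let $\sigma'$ be the source of $s'$. Then $\mu(s')=\int\sigma'$. Since $s'=K*\sigma'$ near $T$, we also have
\[
\mu(S_Ts')=\langle\tau_T,K*\sigma'\rangle=\int\psi_T\,\sigma'.
\]
Adding the charges gives \eqref{eq:add}.
\end{proof}

\subsection{The leading interaction}

\begin{prop}\label{prop:two}
Let $T\subset\overline{D_1}$ be a hole such that $\phi_T-1$ and $\psi_T$ have leading multipoles $a$ and $b$, of degrees $p$ and $q$. Put $\lambda=1/2$ and $T'=z+\lambda T$. Then, as $|z|\to\infty$,
\begin{equation}\label{eq:two}
\begin{split}
c(T\cup T')={}&c(T)+c(T')-\lambda^{n-2m}\big((-\lambda)^p+(-\lambda)^q\big)(ab)(\partial)K(z)\\
&+O(|z|^{2m-n-p-q-1}).
\end{split}
\end{equation}
Consequently, if all holes have zero capacity, then $Q\mid ab$.
\end{prop}

\begin{proof}
Put $R=|z|$, $\kappa=R^{2m-n}$ and $U=D_2(z)$. All constants below are independent of $z$.

\textbf{Step 1: estimates.} For bounded $L$-harmonic functions $k$ in $U$ and $\tilde k$ in $D_3$, the representation \eqref{eq:repr} gives
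\begin{equation}\label{eq:weak}
\|S_{T'}k\|_{D_3}\le C\kappa\|k\|_U,\qquad\|S_T\tilde k\|_U\le C\kappa\|\tilde k\|_{D_3}.
\end{equation}
Hence Lemma~\ref{lem:add} applies for large $R$. Write
\[
h=1+s+e,\qquad s=\phi_T-1,\qquad e=S_TS_{T'}h .
\]
By the definition of $p$ and $q$,
\[
\|s\|_U+\|S_{T'}1\|_{D_3}\le C\kappa R^{-p},\qquad\|\psi_T\|_U+\|\psi_{T'}\|_{D_3}\le C\kappa R^{-q}.
\]
From \eqref{eq:weak} we obtain
\[
\|S_{T'}h\|_{D_3}\le C\kappa R^{-p}+C\kappa\|e\|_U,\qquad\|e\|_U\le C\kappa\|S_{T'}h\|_{D_3}.
\]
So $\|S_{T'}h\|_{D_3}\le C\kappa R^{-p}$ for large $R$. Thus $\|e\|_U\le C\kappa^2R^{-p}$, and the source $\sigma_e$ of $e$, which is supported in $\overline{D_2}$, is bounded by $C\kappa R^{-p}$.

\textbf{Step 2: expansion.} We split
\[
\beta_{T'}(h,1+\psi_T)=\beta_{T'}(1,1)+\beta_{T'}(1,\psi_T)+\beta_{T'}(s,1)+\beta_{T'}(e,1)+\beta_{T'}(s+e,\psi_T).
\]
The first term is $-c(T')$. By Step 1 the last term is $O(\kappa^2R^{-p-q})$. The same bound holds for the fourth, because
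\[
\beta_{T'}(e,1)=\langle\tau_{T'},K*\sigma_e\rangle=\int\psi_{T'}\,\sigma_e .
\]
Since $\kappa\le R^{-1}$, both belong to the remainder in \eqref{eq:two}.

By \eqref{eq:scaling}, the distributions $\sigma_{T'}$ and $\tau_{T'}$ are translates by $z$ of distributions with leading multipoles $\lambda^{n-2m+p}a$ and $\lambda^{n-2m+q}b$. Up to errors $O(\kappa R^{-p-q-1})$, Lemma~\ref{lem:pairing} gives
\begin{align*}
\beta_{T'}(1,\psi_T)&=\langle\sigma_{T'},K*\tau_T\rangle=(-1)^p\lambda^{n-2m+p}(ab)(\partial)K(z),\\
\beta_{T'}(s,1)&=\langle\tau_{T'},K*\sigma_T\rangle=(-1)^q\lambda^{n-2m+q}(ab)(\partial)K(z).
\end{align*}
Inserting this in \eqref{eq:add} proves \eqref{eq:two}.

\textbf{Step 3: divisibility.} For $\lambda=1/2$ the number $(-\lambda)^p+(-\lambda)^q$ is never zero. This is the reason for using holes of different sizes. The function $(ab)(\partial)K$ is homogeneous of degree $2m-n-p-q$. If all capacities vanish, \eqref{eq:two} shows that it is zero outside the origin. By \eqref{eq:divides}, $Q\mid ab$.
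\end{proof}

\subsection{Proof of the main theorem and of its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:zero} it suffices to find a hole with nonzero capacity. Suppose there is none. Take the hole of Lemma~\ref{lem:visible}, scaled so that it lies in $\overline{D_1}$. Proposition~\ref{prop:two} gives polynomials $a,b$ with
\[
Q\mid ab,\qquad Q\nmid a,\qquad Q\nmid b .
\]
Since $\R[\xi]$ is a unique factorisation domain, $Q$ is reducible. This contradicts i). If $B$ is self-adjoint, Lemma~\ref{lem:sa} gives $a\equiv b$ modulo $Q$. Then $Q\mid a^2$ and $Q\nmid a$, so $Q$ has a repeated factor. This contradicts ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The real factors of $Q$ have even degree. So a reducible quartic symbol is a product of two quadratic symbols, and a repeated factor of a symbol of degree four or six is quadratic. Theorem~\ref{thm:main} thus gives necessity in all three statements.

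Conversely, the conditions \eqref{eq:navier} satisfy (B1)--(B3). Property (B4) follows by solving $m$ second order Dirichlet problems in succession. In an exterior domain the successive solutions decay like $|x|^{2j-n}$ for $j=1,\dots,m$, and $2m<n$. Uniqueness and positivity follow from the maximum principle. Finally, under the Navier conditions,
\[
\int vA^2u=\int Av\,Au,\qquad\int v\,A_1A_2A_1u=\int(A_1v)\,A_2(A_1u).
\]
Both expressions are symmetric in $u$ and $v$, the second because $A_1u$ and $A_1v$ vanish on the boundary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
If $Q$ is reducible, two of its factors have a common nonzero complex zero, because $n\ge3$. At this point $\nabla Q=0$, so the discriminant of $Q$ vanishes. The discriminant is a homogeneous polynomial in the coefficients, and it is nonzero for $\sum_i\xi_i^{2m}$. It therefore vanishes on $|\xi|^{2m}+t\sum_i\xi_i^{2m}$ for only finitely many $t$. Now apply Theorem~\ref{thm:main}.
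\end{proof}

\begin{remark}\label{rem:limit}
Capacities alone cannot give a complete factorisation for all $m$. Let $L=AL'A$, where $L'$ is any elliptic operator of order at least four, and solve successively the Dirichlet problems for the three factors. Then $A\phi_T=0$, so every hole has zero capacity. We do not know whether a law of this kind can be positive.
\end{remark}

\section{Self-adjoint problems for $\boldsymbol{m=2}$}\label{sec:fourth}

Here a second hole of very small size is used to probe the function $\phi_T$.

\begin{proof}[Proof of Theorem~\ref{thm:navier}]
Only necessity remains to be proved. Let $B$ be positive. By Corollary~\ref{cor:class} we have $L=A^2$. A linear change of variables preserves all assumptions, so we may take $L=\Delta^2$. By Proposition~\ref{prop:zero} all capacities vanish, and by Lemma~\ref{lem:sa} we have $1+\psi_T=\phi_T$. Since $m_1=0$, the function $\phi_T$ vanishes on $\partial T$. In particular $\phi_T\not\equiv1$.

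\textbf{Step 1: the unit ball as a hole.} Let $T_0=\overline{D_1}$, and let $a$ be the leading multipole of $\phi_{T_0}-1$. Proposition~\ref{prop:two} gives $|\xi|^4\mid a^2$, and hence $|\xi|^2\mid a$. So $\deg a\ge2$.

The spherical mean of $\phi_{T_0}-1$ is radial, biharmonic and decaying. It has the form $c_1r^{4-n}+c_2r^{2-n}$, and it equals $-1$ at $r=1$. Since $\deg a\ge2$, we get $c_1=0$ and $c_2=-1$. Therefore $a=\alpha|\xi|^2$ with $\alpha\ne0$, and
\begin{equation}\label{eq:ball}
\phi_{T_0}=1-|x|^{2-n}+O(|x|^{1-n}).
\end{equation}
This expansion may be differentiated. Polynomials of degree less than four are divisible by $Q$ only if they vanish. Thus $\sigma_{T_0}$ and $\tau_{T_0}$ both have the multipoles $0$, $0$ and $\alpha|\xi|^2$ in degrees $0$, $1$ and $2$.

\textbf{Step 2: an identity for $\phi_T$.} Let $T$ be any hole and let $z\notin T$. Fix a ball $U$ about $z$ with $\overline U\cap T=\emptyset$, and put $T'=z+\lambda T_0$. Define the matrix $M$ by $M_{ij}=\beta_{T_0}(y_i,y_j)$.

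We insert Taylor expansions at $z$ into \eqref{eq:scaling} and use Step 1. For bounded biharmonic functions $h,k$ in $U$ this gives, as $\lambda\to0$,
\begin{equation}\label{eq:tiny}
\beta_{T'}(h,k)=\lambda^{n-2}\Big[\alpha(h\Delta k+k\Delta h)+\nabla h\cdot M\nabla k\Big](z)+O\big(\lambda^{n-1}\|h\|_U\|k\|_U\big).
\end{equation}
Taking $k=K(x-\cdot)$ with $x$ near $T$, we see that $S_TS_{T'}$ has norm $O(\lambda^{n-2})$. So Lemma~\ref{lem:add} applies, and the function $h$ in that lemma equals $\phi_T+O(\lambda^{n-2})$ in $U$. As all capacities vanish, \eqref{eq:add} reads $\beta_{T'}(h,\phi_T)=0$. Dividing by $\lambda^{n-2}$ and letting $\lambda\to0$, we obtain
\begin{equation}\label{eq:identity}
2\alpha\,\phi_T\Delta\phi_T+\nabla\phi_T\cdot M\nabla\phi_T=0\qquad\text{outside }T.
\end{equation}

\textbf{Step 3: $\phi_T$ is harmonic.} Take $T=T_0$ in \eqref{eq:identity}. By \eqref{eq:ball},
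\[
\Delta\phi_{T_0}=-\frac{(n-2)^2}{2\alpha}\,\frac{x\cdot Mx}{|x|^{2n}}+O(|x|^{1-2n}).
\]
The left side is harmonic and decays at infinity. Its component of homogeneity $2-2n$ is therefore $|x|^{2-2n}$ times a spherical harmonic of degree $n$. On the unit sphere, $x\cdot Mx$ contains only spherical harmonics of degrees $0$ and $2$. Hence $x\cdot Mx\equiv0$.

Now \eqref{eq:identity} gives $\phi_T\Delta\phi_T=0$ for every hole $T$. By analyticity, $\Delta\phi_T=0$. Since $\phi_T=0$ on $\partial T$ and $\phi_T\to1$ at infinity, Hopf's lemma yields
\begin{equation}\label{eq:hopf}
\partial_\nu\phi_T\ne0\quad\text{everywhere on }\partial T .
\end{equation}

\textbf{Step 4: the second boundary condition.} If $u=v=0$ on $\partial\Omega$, then
\begin{equation}\label{eq:green}
\int_\Omega(v\Delta^2u-u\Delta^2v)=\int_{\partial\Omega}(\Delta v\,\partial_\nu u-\Delta u\,\partial_\nu v).
\end{equation}
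If $m_2=3$, the values of $\partial_\nu u$ and $\Delta u$ on the boundary are unrestricted, and \eqref{eq:green} contradicts self-adjointness. If $m_2=1$, the second condition is $\partial_\nu u=0$, which contradicts \eqref{eq:hopf}. So $m_2=2$.

Given $u=0$, the condition $B_2u=0$ then takes the form $\Delta u=\mathcal D\,\partial_\nu u$, where $\mathcal D$ is a real tangential differential operator of order at most one. By \eqref{eq:green}, $\mathcal D$ is symmetric. It is therefore multiplication by a function $\vartheta$. Applying the condition to the harmonic function $\phi_T$ and using \eqref{eq:hopf}, we find $\vartheta=0$ on the boundary of every hole. Every boundary locally coincides with that of a hole, so (B2) gives $\vartheta=0$ for all domains. The conditions are thus $u=\Delta u=0$.
\end{proof}

\end{document}
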